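\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\lambda}
\newcommand{\um}{u_{\min}}
\newcommand{\uM}{u_{\max}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf Optimal Amplification of Misfolded Proteins\\ with an Arbitrary Number of Compartments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal sonication of a growth-fragmentation system with $n$ compartments. Coron, Gabriel and Shang solved the relaxed problem for $n=2$ and large horizons: apart from two boundary layers, the optimal control is the constant which maximizes the Perron eigenvalue. We prove a turnpike theorem in every dimension, for uniform fragmentation and nonincreasing growth rates. Outside two layers of fixed length, every optimal control is singular and exponentially close to the best constant. For $n=3$ the growth rates may be arbitrary. We also show that the extension to all coefficients is false. Pulsed controls can beat every constant one for $n=3$, and for each $n\geq4$ even when the fragmentation is uniform.
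\end{abstract}

\section{Introduction}

Prion diseases are hard to diagnose because accessible tissues contain very few misfolded proteins. Protein misfolding cyclic amplification (PMCA) \cite{Saborio} multiplies them \emph{in vitro}. The polymers lengthen during incubation, and ultrasound breaks them into new seeds. One would like to know which sonication schedule produces the largest mass.

Coron, Gabriel and Shang \cite{CGS} model the protocol by
\begin{equation}\label{eq:sys}
\dot x=(uF+vG)x,\qquad x(0)=x^0>0,
\end{equation}
where $x_i$ counts the polymers of size $i\in\{1,\dots,n\}$ and
\[
(Gx)_i=\tau_{i-1}x_{i-1}-\tau_ix_i,\qquad (Fx)_i=\sum_{j>i}\kappa_{ij}\beta_jx_j-\beta_ix_i .
\]
Here $\tau_0=\tau_n=\beta_1=0$, the other rates are positive, $\kappa_{ij}\geq0$ and $\sum_{i<j}i\kappa_{ij}=j$. The sonication intensity $u\in[\um,\uM]\subset(0,\infty)$ affects the growth through $v=r(u)>0$. The objective is the final mass $\psi x(T)$, where $\psi=(1,2,\dots,n)$ satisfies $\psi F=0$. When $r$ is convex the problem has to be relaxed. The main theorem of \cite{CGS} states that for $n=2$ and large $T$ the optimal relaxed control is unique and has three arcs. On the middle one, it is the constant which maximizes the Perron eigenvalue.

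Much less is known for $n\geq3$. For $n=3$ and constant $r$, Calvez and Gabriel \cite{CG} prove, under technical assumptions, that the optimal growth rate exists. They observe numerically that it equals the best Perron eigenvalue. Existence in any dimension is proved in \cite{CGG}, and singular extremals are studied by geometric methods in \cite{Chyba}. For general positive switched systems the two rates agree in dimension two \cite{GSM,CGG}, but they can differ in dimension three \cite{FMC}. Floquet and Perron eigenvalues are compared in \cite{CGP} and, for growth-fragmentation equations with special power-law coefficients, in \cite{Gabriel}. To our knowledge, it was open whether the two rates agree for \eqref{eq:sys} when $n\geq3$.

We show that the answer depends on the coefficients. Our positive results concern \emph{uniform fragmentation}, in which all the bonds break at the same rate:
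\begin{equation}\label{U}\tag{U}
\beta_j=\beta\,(j-1),\qquad \kappa_{ij}=\frac2{j-1}\quad(i<j).
\end{equation}
This is the law used, with a constant growth rate, by Masel, Jansen and Nowak \cite{Masel}. It always holds for $n=2$, and it holds in the three-compartment simulations of \cite{CGS}. Rescaling $u$, we take $\beta=1$. Under \eqref{U} we prove an exponential turnpike theorem when $n\leq3$, and for every $n$ when $\tau_1\geq\dots\geq\tau_{n-1}$. Counterexamples show that \eqref{U} cannot be dropped for $n=3$, and that the condition on $\tau$ cannot be dropped for any $n\geq4$. For $n\geq3$ we do not describe the boundary layers and we do not prove uniqueness.

In Section~\ref{sec:eig} we state a comparison between Floquet and Perron eigenvalues (Theorem~\ref{th:jensen}). Section~\ref{sec:relax} contains the main result (Theorem~\ref{th:main}) and its negative counterpart (Theorem~\ref{th:counter}). The properties which drive the proof are established in Section~\ref{sec:n} for nonincreasing growth rates, and in Section~\ref{sec:3} for $n=3$. We deduce the main result in Section~\ref{sec:proof}. The counterexamples are built in the Appendix.

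\section{Eigenvalue problems}\label{sec:eig}

Let $\lb_P(u,v)$ be the Perron eigenvalue of $uF+vG$. It is continuous and homogeneous of degree one, it vanishes on the axes, and it is positive and analytic for $u,v>0$. Its gradient is $(\phi FX,\phi GX)$, where $X$ and $\phi$ are the right and left Perron vectors with $\phi X=1$.

A \emph{control} is a bounded measurable pair $(u,v)$ of nonnegative functions, and $R(t,s)$ is the resolvent of \eqref{eq:sys}. For a control on $[0,T]$ we write
\[
R=R(T,0),\qquad U=\int_0^Tu\,dt,\qquad V=\int_0^Tv\,dt .
\]
We denote the spectral radius by $\rho$. The Floquet eigenvalue of the periodic extension of the control is $T^{-1}\log\rho(R)$.

\begin{theorem}\label{th:jensen}
Let $n\geq2$. Assume \eqref{U} and $\tau_1\geq\dots\geq\tau_{n-1}$. For every control with $U,V>0$,
\[
\log\rho(R)\leq\lb_P(U,V),
\]
with equality if and only if $Vu=Uv$ almost everywhere.
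\end{theorem}

Thus no periodic control does better than its mean value. The proof is in Section~\ref{sec:n}.

We use the following standard facts. The matrix $R$ is nonnegative and invertible. It is unchanged by a change of time, so we can arrange that $u+v=1$ when needed. It depends continuously on the control for the weak-$*$ convergence. Hence a closed set which is invariant under $e^{sF}$ and $e^{sG}$ for $s\geq0$ is invariant under every $R$.

Consider now a control on $\R$ which either takes its values in a compact subset of $(0,\infty)^2$, or is periodic with $U,V>0$ over a period. For some $t_0>0$, the entries of $R(t+t_0,t)$ lie between two positive constants. By Birkhoff's contraction theorem \cite{Birkhoff}, Equation~\eqref{eq:sys} and its adjoint
\begin{equation}\label{eq:adj}
\dot p=-p(uF+vG)
\end{equation}
have nonzero nonnegative solutions $x$, $p$ on $\R$, unique up to factors. Their directions stay in a compact subset of the open simplex. With the normalization $px=1$ we call $(x,p)$ the \emph{principal pair}, and we have
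\begin{equation}\label{eq:rank1}
R(t,s)_{ij}=x_i(t)\,p_j(s)\,(1+o(1))\qquad\text{as }t-s\to+\infty .
\end{equation}
Consequently $x(t)$ belongs to every closed cone which is invariant under $e^{sF}$ and $e^{sG}$, $s\geq0$, and contains a nonzero nonnegative vector. The same holds for the row vector $p(t)$.

Set $C=[F,G]=FG-GF$. Along solutions of \eqref{eq:sys} and \eqref{eq:adj}, the functions $f=pFx$, $g=pGx$ and $c=pCx$ satisfy
\begin{equation}\label{eq:fgc}
\dot f=vc,\qquad \dot g=-uc,\qquad \dot c=u\,p[C,F]x+v\,p[C,G]x .
\end{equation}
For a $T$-periodic control and its principal pair, these functions are periodic, and the first variation of $\log\rho(R)$ is
\begin{equation}\label{eq:var}
\int_0^T(f\,\delta u+g\,\delta v)\,dt .
\end{equation}

\section{Relaxed control and the turnpike property}\label{sec:relax}

Let $v=\sigma(u)=\theta u+\zeta$ be the chord joining the endpoints of the graph of $r$. It is proved in \cite[Section 3]{CGS} that optimal relaxed controls lie on this chord when $r''>0$ and $r-ur'>0$. When $r$ is constant, the chord is the graph itself. We therefore consider the problem
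\begin{equation}\label{eq:ocp}
\text{maximize }J(u)=\psi x(T),\qquad u:[0,T]\to[\um,\uM]\text{ measurable},\quad v=\sigma(u).
\end{equation}
Optimal controls exist by weak-$*$ compactness. We work in the delicate case of \cite{CGS}, to which we add the case $\theta=0$ of \cite{CG}:
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\theta\leq0,\quad\text{and the maximum $\bar\lb$ of $\lb_P(u,\sigma(u))$ on $[\um,\uM]$}\\
\text{is attained at an interior point $\bar u$.}
\end{gathered}
\end{equation}
Note that $\zeta>0$. Let $\bar v=\sigma(\bar u)$, and let $\bar X,\bar\phi$ be the corresponding Perron vectors, with $\psi\bar X=\bar\phi\bar X=1$.

Put $B=F+\theta G$. Given an optimal control $u^*$ with trajectory $x$, let $p$ solve \eqref{eq:adj} with $p(T)$ positively proportional to $\psi$ and $px=1$. The switching function is $\Phi=pBx$. By the maximum principle, $u^*=\uM$ a.e.\ where $\Phi>0$ and $u^*=\um$ a.e.\ where $\Phi<0$. From \eqref{eq:fgc} we get, wherever $p[C,B]x\neq0$,
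\begin{equation}\label{eq:Phi}
\dot\Phi=\zeta c,\qquad \dot c=p[C,B]x\,\bigl(u^*-u_s(x,p)\bigr),\qquad u_s(x,p):=-\zeta\,\frac{p[C,G]x}{p[C,B]x}.
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{U} and \eqref{H}. Assume also that $n\leq3$ or that $\tau_1\geq\dots\geq\tau_{n-1}$. Then $\bar u$ is unique, and there are $T_c,K_0,\gamma>0$ with the following property. For all $x^0>0$ and $T>2T_c$, every optimal control $u^*$ of \eqref{eq:ocp} satisfies:
\begin{enumerate}
\item[(i)] on $[T_c,T-T_c]$, $\Phi$ vanishes and $u^*$ coincides a.e.\ with $u_s(x,p)$, which is analytic in $t$ and takes its values in $(\um,\uM)$;
\item[(ii)] for almost every $t\in[0,T]$,
\[
|u^*(t)-\bar u|+\Bigl|\frac{x(t)}{\psi x(t)}-\bar X\Bigr|\leq K_0\bigl(e^{-\gamma t}+e^{-\gamma(T-t)}\bigr);
\]
\item[(iii)] $K_0^{-1}e^{\bar\lb T}\psi x^0\leq J(u^*)\leq K_0\,e^{\bar\lb T}\psi x^0$.
\end{enumerate}
These conclusions persist for all data $(\tau_i,\beta_j,\kappa_{ij},\theta,\zeta)$ close enough to the given ones.
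\end{theorem}

We shall see that, near the turnpike, the singular extremals form a manifold of dimension $2n-4$. For $n=2$ it is a point, and (i) gives back the plateau $u^*\equiv\bar u$ of \cite{CGS}. In higher dimension the plateau is replaced by (ii).

\begin{theorem}\label{th:counter}
Consider either of the following cases:
\begin{enumerate}
\item[(a)] $n=3$, $\tau_1=1$, $\tau_2=4$, $\beta_2=\beta_3=1$, $\kappa_{12}=2$, $\kappa_{13}=\kappa_{23}=1$;
\item[(b)] any $n\geq4$, with \eqref{U} and suitable growth rates.
\end{enumerate}
There are $\um<\uM$ and $r$ such that \eqref{H} holds and some periodic control with values in $\{\um,\uM\}$ has a Floquet eigenvalue larger than $\bar\lb$. In particular (ii) and (iii) fail. One can take $r\equiv1$, or $r$ decreasing with $r''>0$.
\end{theorem}

Case (a) belongs to the running example of \cite{CG}. So the coincidence observed numerically there holds under \eqref{U} and nearby, but not for all coefficients.

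We now isolate what the proof of Theorem~\ref{th:main} requires. Since $\bar u$ is a critical point, $\bar\phi B\bar X=0$. Hence
\[
\nu:=\bar\phi G\bar X=\bar\lb/\zeta>0,\qquad \mu:=\bar\phi F\bar X=-\theta\nu\geq0,\qquad \mu u+\nu\sigma(u)\equiv\bar\lb .
\]
Let $\tilde A=\bar uF+\bar vG-\bar\lb\,\mathrm{Id}$ and
\[
k(t)=\bar\phi Be^{t\tilde A}B\bar X,\qquad \Gamma(\omega)=\int_0^\infty k(t)\cos(\omega t)\,dt .
\]
The function $k$ decays exponentially, and $2\Gamma(0)$ is the second derivative of $\lb_P(u,\sigma(u))$ at $\bar u$. From $[B,\tilde A]=\zeta C$ we get $\bar\phi B\tilde A=\zeta\bar\phi C$ and $\tilde AB\bar X=-\zeta C\bar X$, so that
\begin{equation}\label{eq:k}
k'(0)=\tfrac\zeta2\,\bar\phi[C,B]\bar X,\qquad k''(t)=-\zeta^2\,\bar\phi Ce^{t\tilde A}C\bar X .
\end{equation}
Finally $\bar\phi C\bar X=0$ and $\bar\phi[C,\tilde A]\bar X=0$. The second identity gives
\begin{equation}\label{eq:LC}
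\bar v\,\bar\phi[C,B]\bar X=\zeta\,\bar\phi[C,F]\bar X .
\end{equation}

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem~\ref{th:main}:
\begin{enumerate}
\item[(P1)] $\lb_P(u,v)\leq\mu u+\nu v$ for $u,v>0$, with equality only on the ray of $(\bar u,\bar v)$;
\item[(P2)] $\log\rho(R)\leq\mu U+\nu V$ for every control;
\item[(P3)] if $u:\R\to[\um,\uM]$ and the principal pair of $(u,\sigma(u))$ satisfies $f\equiv\mu$ and $g\equiv\nu$, then $u=\bar u$ a.e.;
\item[(P4)] $\bar\phi[C,B]\bar X>0$, and $\Gamma(\omega)<0$ for all $\omega\in\R$.
\end{enumerate}
\end{proposition}

The proof is carried out in the variables
\[
y_k=\sum_{j\geq k}x_j,\qquad m_k=\sum_{j\geq k}y_j,\qquad q_k=p_k-p_{k-1}\quad(p_0=0),
\]
for which $px=\sum_kq_ky_k$. We call $y$ the \emph{tail} of $x$, and we set $m_{n+1}=0$. Under \eqref{U}, summing the equations of \eqref{eq:sys} gives
\begin{align}
\dot y_k&=u\bigl(m_{k+1}-(k-1)y_k\bigr)+v\,\tau_{k-1}(y_{k-1}-y_k),\label{eq:y}\\
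\dot m_k&=-u\,(k-1)m_k+v\sum_{j\geq k-1}\tau_jx_j .\label{eq:m}
\end{align}
System \eqref{eq:y} has nonnegative off-diagonal coefficients and is irreducible for $u,v>0$. Applying the facts of Section~\ref{sec:eig} to it, we see that \emph{every principal pair satisfies $q>0$}.

\section{Nonincreasing growth rates}\label{sec:n}

In this section we assume \eqref{U} and $\tau_1\geq\dots\geq\tau_{n-1}$. Put $\delta_l=\tau_l-\tau_{l-1}$, so that $\delta_l\leq0$ for $l\geq2$ and $\delta_n<0$.

\subsection{Sign of the brackets}

By \eqref{eq:y}, the tails of $FGx$ and $GFx$ are respectively
\[
\sum_{l\geq k}\tau_lx_l-(k-1)\tau_{k-1}x_{k-1}\qquad\text{and}\qquad\tau_{k-1}\bigl(2y_k-(k-2)x_{k-1}\bigr).
\]
Since $\sum_{l\geq k}\tau_lx_l=\tau_{k-1}y_k+\sum_{l\geq k}\delta_ly_l$, the tail of $Cx$ is
\[
z_k=\sum_{l\geq k}\delta_ly_l-\tau_{k-1}y_{k-1}.
\]
Therefore, for every vector $x$,
\begin{equation}\label{eq:a}
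pCx=\sum_la_ly_l,\qquad a_l:=\delta_lp_l-\tau_lq_{l+1}.
\end{equation}
For a principal pair we have $x>0$ and $q>0$, so
\begin{equation}\label{eq:signs}
z_1=\sum_j\tau_jx_j>0,\qquad z_k<0\quad\text{and}\quad a_k<0\quad\text{for }k\geq2 .
\end{equation}

The condition on $x$ in the next lemma, and the order used in Lemma~\ref{lm:K}, are variants of the ``new better than used in expectation'' property and of the hazard rate order of reliability theory \cite{SS}.

\begin{lemma}\label{lm:cones}
For a principal pair, $m_{k+1}y_1\leq m_2y_k$ for all $k$. Moreover $(pG)_j$ is nonincreasing in $j$ and $(pF)_j$ is nondecreasing in $j$.
\end{lemma}

\begin{proof}
It suffices to exhibit invariant cones. The first condition holds at $x=(1,0,\dots,0)^T$, and it is equivalent to $m_1m_{k+1}\leq m_2m_k$. By \eqref{eq:m}, $e^{sF}$ multiplies both sides by $e^{-ks}$. Along $\dot x=Gx$ with $x\geq0$,
\[
\frac d{ds}(m_2y_k-m_{k+1}y_1)=m_2\tau_{k-1}x_{k-1}+\sum_{i<k\leq j}(\tau_i-\tau_j)x_ix_j\geq0 .
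\]

For $p$, we have $(pG)_j=\tau_jq_{j+1}$ and $(pF)_j=2\sum_{i<j}p_i-(j-1)p_j$. For $j<n$ set
\[
d_j=(pG)_j-(pG)_{j+1},\qquad b_j=(pF)_{j+1}-(pF)_j=(j+1)p_j-jp_{j+1}.
\]
The cone $\{p_1\geq0,\ d\geq0,\ b\geq0\}$ contains $\psi$. Along $\dot p=pG$,
\[
\dot p_1=(pG)_1,\qquad \dot d_j=-\tau_jd_j+\tau_{j+1}d_{j+1},\qquad \dot b_j=(pG)_j+jd_j .
\]
Along $\dot p=pF$,
\[
\dot p_1=0,\qquad \dot d_j=-(j+1)d_j-\delta_{j+1}p_{j+1},\qquad \dot b_j=-jb_j+\sum_{i<j}b_i .
\]
All the $(pG)_j$ and $p_j$ are nonnegative combinations of $p_1$ and the $d_i$. So in both cases $(p_1,d,b)$ solves a linear system with nonnegative off-diagonal coefficients, and the cone is invariant.
\end{proof}

\begin{lemma}\label{lm:brackets}
For a principal pair, $p[C,G]x<0$ at all times, and $p[C,F]x>0$ whenever $c=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:a}, \eqref{eq:signs} and Lemma~\ref{lm:cones},
\[
pC(Gx)=\sum_{l\geq2}a_l\tau_{l-1}x_{l-1}<0,\qquad (pG)Cx=(pG)_1z_1-\sum_{k\geq2}d_{k-1}z_k\geq0 .
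\]
This proves the first claim. Next, $(pF)Cx=\sum_{k\geq2}b_{k-1}z_k\leq0$. If $c=\sum_la_ly_l=0$, we may subtract $c\,m_2/y_1$ and obtain
\[
pC(Fx)=\sum_{l\geq2}a_l\Bigl(m_{l+1}-\frac{m_2}{y_1}\,y_l-(l-1)y_l\Bigr)>0 .\qedhere
\]
\end{proof}

\subsection{Singular trajectories}

\begin{lemma}\label{lm:K}
If a principal pair satisfies $c\equiv0$, then
\[
K(t,s):=p(t)\,C\,R(t,s)\,C\,x(s)>0\qquad\text{for all }s\leq t .
\]
\end{lemma}

\begin{proof}
Fix $s$, and write the tail of $R(t,s)Cx(s)$ as $(h_k(t)y_k(t))_k$. By \eqref{eq:y},
\[
\dot h_k=v\,\tau_{k-1}\frac{y_{k-1}}{y_k}(h_{k-1}-h_k)+u\sum_{j>k}\frac{y_j}{y_k}(h_j-h_k)=:(L(t)h)_k .
\]
Let $\mathcal H$ be the closed set of vectors $h$ such that $\max(h_k,0)$ is nonincreasing in $k$. By \eqref{eq:signs}, $h(s)\in\mathcal H$. We claim that $h(t)\in\mathcal H$ for all $t\geq s$.

By convergence of the Euler scheme, it suffices to check that $P=\mathrm{Id}+\int_t^{t+\varepsilon}L$ preserves $\mathcal H$ for small $\varepsilon$. The matrix $P$ is stochastic, and $P_{kj}=0$ for $j<k-1$. Moreover $P_{kj}\leq P_{k+1,j}$ for $j>k$. For $j\geq k+2$ this follows from $y_{k+1}\leq y_k$, and for $j=k+1$ from the smallness of $\varepsilon$. Let $h\in\mathcal H$ and suppose that $(Ph)_{k+1}>0$. Then $h_j>0$ for some $j\geq k$. Hence $h_k>0$, and $h_i\geq h_k\geq h_j$ whenever $i<k<j$. It follows that
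\[
(Ph)_k-h_k\geq\sum_{j>k}P_{kj}(h_j-h_k)\geq\sum_{j>k}P_{k+1,j}(h_j-h_k)=(Ph)_{k+1}-h_k .
\]
So $Ph\in\mathcal H$, which proves the claim.

Now $h(t)\neq0$ because $R(t,s)$ is invertible, and $\sum_kq_ky_kh_k=p(s)Cx(s)=0$. So $h(t)$ has entries of both signs, and $h_1$ is its largest entry. Since $\sum_ka_ky_k=c(t)=0$,
\[
K(t,s)=\sum_{k\geq2}a_ky_k(h_k-h_1)>0 .\qedhere
\]
\end{proof}

Consider any line $v=\theta u+\zeta$ with $\theta\leq0<\zeta$, and a control on this line whose principal pair satisfies $c\equiv0$. By Lemma~\ref{lm:brackets}, $p[C,B]x>0$. By \eqref{eq:Phi}, $u=u_s(x,p)$ a.e., and we always use this continuous representative. It satisfies $u>0$ and $v=\zeta\,p[C,F]x/p[C,B]x>0$.

\begin{lemma}\label{lm:max}
In this situation, if $u$ attains its maximum or its minimum on $\R$, then $u$ is constant.
\end{lemma}

\begin{proof}
Let the extremum be attained at $t=0$, and put $A(t)=u(t)B+\zeta G$. Then $[A(0),A(s)]=\zeta(u(0)-u(s))C$. Define
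\[
\varphi_-(s)=p(0)CR(0,s)A(0)x(s)\quad(s\leq0),\qquad \varphi_+(s)=p(s)A(0)R(s,0)Cx(0)\quad(s\geq0).
\]
Differentiating, we find
\[
\varphi_-'(s)=\zeta(u(0)-u(s))K(0,s),\qquad\varphi_+'(s)=\zeta(u(0)-u(s))K(s,0).
\]
By \eqref{eq:rank1} and $c(0)=0$, we have $\varphi_\pm(s)\to0$ as $s\to\pm\infty$. Also $\varphi_-(0)-\varphi_+(0)=p(0)[C,A(0)]x(0)=\dot c(0)=0$. Hence
\[
\int_{-\infty}^0(u(0)-u(s))K(0,s)\,ds+\int_0^{+\infty}(u(0)-u(s))K(s,0)\,ds=0 .
\]
Since $u(0)-u(s)$ does not change sign, Lemma~\ref{lm:K} shows that it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jensen}]
After a change of time, $v=1-u$ on $[0,T]$ with $T=U+V$. Let $u$ maximize $\rho(R)$ in the convex, weak-$*$ compact set of functions $[0,T]\to[0,1]$ with integral $U$. It is enough to show that $u$ is constant.

Extend $u$ periodically, take its principal pair, and put $\Psi=f-g$. By \eqref{eq:fgc}, $\dot\Psi=c$. By \eqref{eq:var}, $u$ maximizes $w\mapsto\int_0^Tw\Psi\,dt$ in the same set. So there is $\ell\in\R$ such that $u=1$ a.e.\ on $\{\Psi>\ell\}$ and $u=0$ a.e.\ on $\{\Psi<\ell\}$.

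If $\max\Psi>\ell$, then at a maximum point we have $c=0$ and $\ddot\Psi=p[C,F]x>0$, which is impossible. If $\min\Psi<\ell$, then at a minimum point we have $\ddot\Psi=p[C,G]x<0$, which is also impossible. Therefore $\Psi\equiv\ell$ and $c\equiv0$. Thus $u$ is continuous and periodic, and Lemma~\ref{lm:max}, with $\theta=-1$ and $\zeta=1$, shows that it is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for nonincreasing growth rates]
Let $A_i=u_iF+v_iG$, $i=1,2$, with $u_i,v_i>0$ and Perron eigenvalues $\lb_i$. As $t\to\infty$, $e^{-t(\lb_1+\lb_2)}\rho(e^{tA_1}e^{tA_2})$ has a positive limit. Theorem~\ref{th:jensen} then gives $\lb_1+\lb_2\leq\lb_P(u_1+u_2,v_1+v_2)$. So $\lb_P$ is concave and lies below its tangent plane $\mu u+\nu v$. If it touched this plane along a second ray, it would be linear by analyticity. This is impossible, since it is positive and vanishes on the axes. We obtain (P1), and (P2) follows from Theorem~\ref{th:jensen}.

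In (P3), $c\equiv0$ by \eqref{eq:fgc}. Let $M=\sup u$ and choose $t_j$ with $u(t_j)\to M$. Along a subsequence, $u(t_j+\cdot)$ converges weakly-$*$ to some $u_\infty\leq M$, and the normalized principal pairs converge locally uniformly. The limit pair still satisfies $f\equiv\mu$, $g\equiv\nu$ and $c\equiv0$. Hence $u_\infty=u_s(x_\infty,p_\infty)$ and $u_\infty(0)=M$. By Lemma~\ref{lm:max}, $u_\infty\equiv M$. Then $\lb_P(M,\sigma(M))=\mu M+\nu\sigma(M)$, so $M=\bar u$ by (P1). In the same way, $\inf u=\bar u$.

The first part of (P4) follows from \eqref{eq:LC} and Lemma~\ref{lm:brackets}. By \eqref{eq:k} and Lemma~\ref{lm:K}, $k''<0$. As in P\'olya's criterion, two integrations by parts give
\[
\Gamma(\omega)=\int_0^\infty k''(t)\,\frac{1-\cos\omega t}{\omega^2}\,dt<0,
\]
where the fraction stands for $t^2/2$ when $\omega=0$.
\end{proof}

\section{Dimension $n=3$}\label{sec:3}

It remains to prove Proposition~\ref{prop:key} for $n=3$ and $\tau_2>\tau_1$. Put $\alpha=\tau_2-2\tau_1$ and $\chi=2\tau_2-\tau_1>0$. In the variables $m$, the matrices are
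\begin{equation}\label{eq:FG3}
F=\begin{pmatrix}0&0&0\\0&-1&0\\0&0&-2\end{pmatrix},\qquad
G=\begin{pmatrix}\tau_1&\alpha&-\chi\\ \tau_1&\alpha&-\chi\\0&\tau_2&-2\tau_2\end{pmatrix},
\end{equation}
and the dual variables are $\pi=(p_1,\ p_2-2p_1,\ p_3-2p_2+p_1)$.

The direction of $x>0$ is determined by
\[
z=\frac{m_2}{m_1}\in\Bigl(0,\frac23\Bigr),\qquad I=\frac{m_1m_3}{m_2^2},
\]
and $x_2>0$ means that $2Iz<1$. From \eqref{eq:FG3},
\begin{equation}\label{eq:zI}
\dot z=v\,j\,(1-z)-uz,\qquad \dot I=\frac{vI}{z}\,Q,
\end{equation}
where
\[
j=\frac{\tau_1x_1+\tau_2x_2}{m_1}=\tau_1+\alpha z-\chi Iz^2>0,\qquad Q(z,I)=\frac{\tau_2}I-2\tau_2z-(2-z)j .
\]
If $Q=0$, the control $(M,1)$ with $M=j(1-z)/z$ makes both derivatives vanish. So $x$ is then the Perron vector of $MF+G$, and for every $p$ with $px=1$,
\begin{equation}\label{eq:Q0}
Q=0\quad\Longrightarrow\quad Mf+g=\lb_P(M,1).
\end{equation}

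The last claim of the next lemma is a transversality property of the curve of Perron vectors. A condition of this kind is assumed, and checked numerically, in \cite{CG}.

\begin{lemma}\label{lm:strip}
If $\alpha>0$, every principal pair satisfies $\pi_3\leq0$ and $\frac34\leq I\leq\frac{\tau_2}{2\tau_1}$. Moreover $\partial_zQ<0$ whenever $Q=0$ along it.
\end{lemma}

\begin{proof}
Along $\dot p=pG$ we have $\dot\pi_3=-\chi q_2-2\tau_2\pi_3$, and along $\dot p=pF$ we have $\dot\pi_3=-2\pi_3$. So the cone $\{q\geq0,\ \pi_3\leq0\}$, which contains $\psi$, is invariant.

Next, $\partial_z^2Q=2\alpha+2\chi I(2-3z)>0$ for $0\leq z\leq\frac23$. For $I\geq\frac34$,
\[
Q(0,I)=\frac{\tau_2}I-2\tau_1,\qquad Q\Bigl(\frac1{2I},I\Bigr)=-\tau_1\Bigl(2-\frac1{2I}\Bigr)\Bigl(1-\frac3{4I}\Bigr)\leq0 .
\]
By strict convexity, $\partial_zQ<0$ at every zero with $z<\frac1{2I}$. Convexity also gives $Q<0$ for $0<z<\frac1{2I}$ when $I=\frac{\tau_2}{2\tau_1}$. At $(z,I)=(\frac23,\frac34)$ we have $Q=0$ and $\partial_zQ=-\frac23\alpha<0$, so $Q(z,\frac34)>0$ for $z<\frac23$. By \eqref{eq:zI}, the strip $\frac34\leq I\leq\frac{\tau_2}{2\tau_1}$ is invariant. It contains positive vectors, hence it contains $x(t)$.
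\end{proof}

\begin{lemma}\label{lm:brackets3}
Consider a principal pair at a time when $c=0$. If $f\geq0$, then $p[C,F]x>0$. If $\alpha\leq0$, then $p[C,G]x<0$.
\end{lemma}

\begin{proof}
In the basis of \eqref{eq:FG3}, $C_{kl}=(l-k)G_{kl}$ and $[C,F]_{kl}=-(l-k)^2G_{kl}$. Using $f=-\pi_2m_2-2\pi_3m_3$, we get
\begin{align*}
p[C,F]x-c&=-2\alpha p_1m_2+2\chi(p_1+p_2)m_3,\\
p[C,F]x+c&=2\tau_1\frac{m_1}{m_2}f-2\pi_3m_2(\tau_2-2\tau_1I)+2\chi p_1m_3 .
\end{align*}
The first line proves the first claim for $\alpha\leq0$. The second line and Lemma~\ref{lm:strip} prove it for $\alpha>0$. The second claim follows from the identity
\[
p[C,G]x-(\tau_2-\tau_1)c=2\alpha\tau_1q_2y_1-\chi\tau_2p_3x_2,
\]
which is obtained by multiplying out the matrices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $n=3$ and $\tau_2>\tau_1$]
{\it First step: (P1).}
The polynomial $u\mapsto\det(\bar\lb\,\mathrm{Id}-uF-\sigma(u)G)$ is positive at $u=0$. Its degree is at most $3$, and at most $2$ if $\theta=0$. The Perron eigenvalue is simple, so every zero of $\lb_P(u,\sigma(u))-\bar\lb$ is a root of this polynomial, with the same multiplicity. The multiplicity of the maximum point $\bar u$ is even, hence equal to $2$. In particular $\Gamma(0)<0$.

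Suppose that $\lb_P(u,\sigma(u))\geq\bar\lb$ for some $u\neq\bar u$ with $u>0$ and $\sigma(u)>0$. Then there is a third root, which is impossible if $\theta=0$. If $\theta<0$, the eigenvalue vanishes at both ends of $(0,-\zeta/\theta)$, so there are four roots counted with multiplicity. This is impossible too. We obtain (P1) by homogeneity.

\medskip
{\it Second step: (P2).}
Suppose that (P2) fails for some control, with $u+v=1$ on $[0,T_0]$. Choose $\mu'>\mu$ and $\nu'>\nu$ such that $\log\rho(R)-\mu'U-\nu'V$ is still positive. Maximize this quantity over the controls on $[0,T_0]$ with values in the triangle $\{u,v\geq0,\ u+v\leq1\}$. The maximum is positive and $\rho(e^{sF})=\rho(e^{sG})=1$, so a maximizer has $U,V>0$. After a change of time, it satisfies $u+v=1$ on some $[0,T]$ and vanishes afterwards.

Extend it $T$-periodically and take its principal pair. By \eqref{eq:var}, at almost every time the control maximizes $u(f-\mu')+v(g-\nu')$ on the triangle. Put $\Psi=(f-\mu')-(g-\nu')$, so that $\dot\Psi=c$. Then $u=1$ a.e.\ on $\{\Psi>0\}$, $u=0$ a.e.\ on $\{\Psi<0\}$, and
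\begin{equation}\label{eq:pos}
\max(f-\mu',\,g-\nu')\geq0\qquad\text{at all times.}
\end{equation}
At a positive maximum of $\Psi$ we would have $c=0$ and $f>0$, hence $\ddot\Psi>0$ by Lemma~\ref{lm:brackets3}. So $\Psi\leq0$.

Since $I$ is periodic and $V>0$, \eqref{eq:zI} shows that $Q$ vanishes at some time. At any such time $\Psi<0$. Indeed $\Psi=0$ would give $f>\mu$ and $g>\nu$ by \eqref{eq:pos}, contradicting \eqref{eq:Q0} and (P1).

If $\alpha\leq0$, Lemma~\ref{lm:brackets3} excludes a negative minimum of $\Psi$, and we have a contradiction. If $\alpha>0$, then $u=0$ near each zero of $Q$. At such a zero $\dot I=0$ and $\dot z>0$, so $\frac d{dt}Q=\partial_zQ\,\dot z<0$ by Lemma~\ref{lm:strip}. But a continuous periodic function which vanishes cannot be strictly decreasing at all of its zeros. This proves (P2).

\medskip
{\it Third step: (P3).}
When $f=\mu$ and $g=\nu$, \eqref{eq:Q0} and (P1) show that $Q=0$ forces $x$ to be proportional to $\bar X$. Suppose that there is a maximal open time interval on which $x$ is not proportional to $\bar X$. On it, $I$ is strictly monotone. At a finite endpoint, $I$ equals $I(\bar X)$. At an infinite endpoint, the convergence of $I$ gives a sequence of times along which $Q\to0$, so by compactness $I$ tends to $I(\bar X)$. This contradicts strict monotonicity. So $x$ is always proportional to $\bar X$, and $\dot z=0$ gives $u=\bar u$.

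\medskip
{\it Fourth step: (P4).}
Since $\mu\geq0$, Lemma~\ref{lm:brackets3} and \eqref{eq:LC} give $\bar\phi[C,B]\bar X>0$. Let $D$ be the characteristic polynomial of $\tilde A$ on the plane $\ker\bar\phi$. The Laplace transform of $k$ is a polynomial of degree at most one divided by $D$. Hence $|D(i\omega)|^2\,\Gamma(\omega)$ is an affine function of $\omega^2$. It is negative at $0$ by the first step. Its slope is $\lim_{\omega\to\infty}\omega^2\Gamma(\omega)=-k'(0)$, which is negative by \eqref{eq:k}.
\end{proof}

\section{Proof of the turnpike property}\label{sec:proof}

We follow a classical scheme. A storage function gives global convergence, and hyperbolicity gives the rate; see \cite{TZ,Trelat}. Here the storage function is an extremal norm in the sense of Barabanov \cite{Barabanov,CGG}, and hyperbolicity is used on the manifold of singular extremals.

\begin{proof}[Proof of Theorem~\ref{th:main}]
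The uniqueness of $\bar u$ follows from (P1). For a control on the chord, we write $\tilde x=e^{-\bar\lb t}x$ and $\tilde p=e^{\bar\lb t}p$.

\medskip
{\it First step: a storage function.}
Let $\mathcal S$ be the semigroup of all the matrices $e^{-\mu U-\nu V}R$, for all controls on all bounded intervals. For controls on the chord, these matrices are the resolvents of $\tilde x$. By (P2), $\rho\leq1$ on $\mathcal S$. Since $e^{t\tilde A}\in\mathcal S$ tends to $\bar X\bar\phi$, we have
\[
\bar\phi S\bar X=\rho(S\bar X\bar\phi)\leq1\qquad\text{for all }S\in\mathcal S .
\]
So the closure $\mathcal K$ of $\bar\phi\,\mathcal S$ is a compact set of nonnegative row vectors, and $\mathcal KS\subset\mathcal K$ for $S\in\mathcal S$. Define
\[
W(x)=\max_{\ell\in\mathcal K}\ell x .
\]
This function is continuous and comparable to $|x|$ on $\{x\geq0\}$. It satisfies $W(\bar X)=1$ and $W(Sx)\leq W(x)$.

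We claim that if $u:\R\to[\um,\uM]$ and $W(\tilde x)$ is constant along its principal pair, then $u=\bar u$ a.e. We may assume that the constant is $1$. For each integer $N$, choose $\ell_N\in\mathcal K$ with $\ell_N\tilde x(N)=1$, and transport it backward by the equation of $\tilde p$. Letting $N\to\infty$ along a subsequence, we obtain a solution on $\R$ with values in $\mathcal K$ whose product with $\tilde x$ is $1$. By uniqueness it is $\tilde p$. Therefore, for $s<t$ and $S\in\mathcal S$,
\[
\tilde p(t)S\tilde x(s)\leq W(\tilde x(s))=1,
\]
with equality for the control $(u,\sigma(u))$ on $[s,t]$. This control stays in a compact subset of $(0,\infty)^2$, so its two components can be varied freely. The first order conditions are $f\equiv\mu$ and $g\equiv\nu$, and (P3) proves the claim.

\medskip
{\it Second step: convergence to the turnpike.}
Let $\mathcal N$ be a neighborhood of the directions of $(\bar X,\bar\phi)$. We show that there is $T_1$ such that, for all data close enough to the given ones, every optimal pair $(x,p)$ lies in $\mathcal N$ on $[T_1,T-T_1]$.

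Otherwise there are optimal pairs, for converging data, which are outside $\mathcal N$ at times $t_j$ with $t_j\to\infty$ and $T_j-t_j\to\infty$. Translate by $t_j$ and pass to the limit. We get a control $u$ on $\R$, for the given data, whose principal pair is not the Perron pair at time $0$. Replacing an optimal control by $\bar u$ on a subinterval does not increase $J$. In the limit this gives
\begin{equation}\label{eq:opt}
\tilde p(t)\,e^{(t-s)\tilde A}\,\tilde x(s)\leq1\qquad\text{for all }s<t .
\end{equation}
The directions of $x$ and $p$ stay in a compact subset of the open simplex, and $\tilde p\tilde x=1$. So \eqref{eq:opt} bounds $|\tilde x(s)|/|\tilde x(t)|$ uniformly for $s<t$. The nonincreasing function $W(\tilde x(t))$ therefore has finite positive limits $W_-\geq W_+$ at $\mp\infty$.

Along any limit of translates by times tending to $\pm\infty$, $W$ is constant, so the first step applies. Hence $\tilde x(t)\to W_\pm\bar X$ and $\tilde p(t)\to\bar\phi/W_\pm$ as $t\to\pm\infty$. Letting $s\to-\infty$ and $t\to+\infty$ in \eqref{eq:opt} gives $W_-\leq W_+$. So $W(\tilde x)$ is constant and $u=\bar u$, which is a contradiction.

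\medskip
{\it Third step: the control is singular.}
We have $u_s(\bar X,\bar\phi)=\bar u$. By (P4), we can choose $\mathcal N$ and $\varepsilon>0$ so that, in $\mathcal N$ and with $px=1$,
\[
p[C,B]x\geq\varepsilon\qquad\text{and}\qquad\um+\varepsilon\leq u_s\leq\uM-\varepsilon .
\]
By \eqref{eq:Phi}, on $[T_1,T-T_1]$ we have $\ddot\Phi\geq\zeta\varepsilon^2$ where $\Phi>0$, and $\ddot\Phi\leq-\zeta\varepsilon^2$ where $\Phi<0$. If $\Phi(t_0)\neq0$, it follows that $|\Phi(t)|\geq\frac12\zeta\varepsilon^2(t-t_0)^2$ on one side of $t_0$, up to the end of this interval. Since $\Phi$ is bounded in $\mathcal N$, the time $t_0$ is within a fixed distance of an endpoint. Thus $\Phi\equiv c\equiv0$ on $[T_c,T-T_c]$ for some fixed $T_c$. There $u^*=u_s(x,p)$, and $(x,p)$ solves an analytic differential equation. This proves (i).

\medskip
{\it Fourth step: hyperbolicity.}
Represent the directions of $(x,p)$ by $(\bar X+\xi,\bar\phi+\eta)$, with $\bar\phi\xi=0$ and $\eta\bar X=0$. At the origin,
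\[
d\Phi=\bar\phi B\xi+\eta B\bar X,\qquad dc=\bar\phi C\xi+\eta C\bar X .
\]
On the two vectors $(B\bar X,-\bar\phi B)$ and $(C\bar X,-\bar\phi C)$, the determinant of these forms is $(\bar\phi[C,B]\bar X)^2\neq0$. So $\mathcal M=\{\Phi=c=0\}$ is locally a manifold of dimension $2n-4$. By \eqref{eq:Phi} it is invariant under the feedback $u=u_s$, and the origin is an equilibrium. With $w=du_s(\xi,\eta)$, the linearized system is
\[
\dot\xi=\tilde A\xi+wB\bar X,\qquad\dot\eta=-\eta\tilde A-w\,\bar\phi B .
\]
An eigenvector tangent to $\mathcal M$, with eigenvalue $i\omega$, would satisfy
\[
\xi=w\,(i\omega-\tilde A)^{-1}B\bar X,\qquad\eta=w\,\bar\phi B(-i\omega-\tilde A)^{-1},\qquad 0=d\Phi=2w\,\Gamma(\omega),
\]
where the inverses are taken on the complement of the Perron direction. By (P4), $w=0$, so the vector is zero. The equilibrium is therefore hyperbolic in $\mathcal M$.

An orbit which stays close enough to a hyperbolic equilibrium on $[t_1,t_2]$ is at distance $O(e^{-\gamma(t-t_1)}+e^{-\gamma(t_2-t)})$ from it, for some $\gamma>0$. Taking $\mathcal N$ small enough and enlarging the constant to cover the two layers, we get (ii). Then (iii) follows by integrating
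\[
\frac d{dt}\log\psi x-\bar\lb=\sigma(u^*)\,\frac{\psi Gx}{\psi x}-\bar v\,\psi G\bar X .
\]

Finally, $\Gamma(0)<0$ means that the maximum at $\bar u$ is nondegenerate. So for nearby data the maximum point is still unique, interior and close to $\bar u$. The manifold $\mathcal M$, the feedback $u_s$ and the hyperbolic equilibrium depend smoothly on the data. Hence the third and fourth steps hold with uniform constants, and the second step already covers nearby data.
\end{proof}

\section{Conclusion and perspectives}

Under the assumptions of Theorem~\ref{th:main}, the constant relaxed control $\bar u$ achieves a fixed fraction of the optimal mass, whatever the horizon. It is approached by alternating sonication and incubation rapidly, with durations in the ratio $(\bar u-\um)/(\uM-\bar u)$. The recommendation made in \cite{CGS} for two compartments thus remains valid for any number of them. Theorem~\ref{th:counter} shows that other coefficients call for a different protocol, in which well separated pulses do better than any fast alternation.

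Two questions remain open. The first is the uniqueness of the optimal control for $n\geq3$, together with the structure of the boundary layers. The second is the case of increasing concave growth rates when $n\geq4$, where the sign pattern \eqref{eq:signs} is lost. The rates in our counterexample (b) are not concave.

\section*{Appendix}
\appendix

\section{Pulsed controls}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
{\it First step: two systems in dimension three.}
We take $v\equiv1$ and consider two pairs $(F,G)$. The first is that of case (a). The second has $\tau_1=\tau_2=1$ and, in place of $F$,
\[
F_*=\begin{pmatrix}0&2&2\\0&-1&2\\0&0&-1\end{pmatrix}.
\]
The characteristic polynomials of $uF+G$ are respectively
\begin{gather*}
(\lb-1)u^2+(2\lb^2-4)u+\lb(\lb+1)(\lb+4),\\
(\lb-1)u^2+(\lb+1)(2\lb-3)u+\lb(\lb+1)^2 .
\end{gather*}
At $\lb=1.07$ the first one is $0.07u^2-1.7102u+11.229543$, which has no real root. Since $\lb_P$ is continuous and vanishes at $u=0$, we get $\lb_P\leq\Lambda:=1.07$ for all $u$. The discriminant in $u$ of the second one is $(\lb+1)^2(9-8\lb)$, so in that case $\lb_P\leq\Lambda:=9/8$. In both cases $\lb_P\to1$ as $u\to\infty$. Moreover $\lb_P>1$ for large $u$, because the values of the polynomials at $\lb=1$ are $10-2u$ and $4-2u$.

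Let $e_1=(1,0,0)^T$. As $s\to\infty$, $e^{sF}$ tends to $e_1\ell$, where $\ell=(1,2,3)$ in the first case and $\ell=(1,2,6)$ in the second. So $\rho(e^{sF}e^{hG})\to\ell e^{hG}e_1$. In the first case, with $h=1/6$,
\[
\ell e^{hG}e_1=3-\tfrac73e^{-h}+\tfrac13e^{-4h}>1.1960>1.1953>e^{\Lambda h}.
\]
In the second case, with $h=1/3$,
\[
\ell e^{hG}e_1=6-(5+4h)e^{-h}>1.461>1.456>e^{\Lambda h}.
\]
Fix $s$ such that $\rho(e^{sF}e^{hG})>e^{\Lambda h}$. Consider the periodic control which equals $\um$ for a time $h$ and then $\uM$ for a time $s/\uM$. As $\um\to0$ and $\uM\to\infty$, its period tends to $h$ and its resolvent over a period tends to $e^{sF}e^{hG}$. We can therefore fix $\um$ and $\uM$ so that
\begin{equation}\label{eq:strict}
\max\{\lb_P(\um,1),\lb_P(\uM,1)\}<\max_{\um\leq u\leq\uM}\lb_P(u,1)<\lb_F,
\end{equation}
where $\lb_F$ is the Floquet eigenvalue of this control. This proves (a) for $r\equiv1$.

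\medskip
{\it Second step: uniform fragmentation.}
Take $n=4$, \eqref{U} and $(\tau_1,\tau_2,\tau_3)=(1,1,L)$. For bounded $u$ and $t$, the solutions are bounded independently of $L$, and $x_3(t)\leq e^{-Lt}x_3(0)+O(1/L)$. The vector $\Pi x=(x_1,x_2,x_3+x_4)^T$ solves the second system of the first step, with an additional term $-ux_3$ in the last equation. Let $E(a,b,c)^T=(a,b,0,c)^T$, so that $\Pi E=\mathrm{Id}$. As $L\to\infty$, the resolvent over any fixed positive time tends to $ER_*\Pi$, where $R_*$ is the resolvent of that second system. The convergence is uniform with respect to the control in $[\um,\uM]$. Hence the Perron and Floquet eigenvalues converge, and \eqref{eq:strict} holds for large $L$.

For $n>4$, add the rates $\tau_4=\dots=\tau_{n-1}=\varepsilon$. When $\varepsilon=0$, the matrix $uF+G$ is block triangular and the new diagonal entries are negative. So \eqref{eq:strict} persists for small $\varepsilon>0$.

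Finally, in all cases the strict inequalities \eqref{eq:strict} persist when $v\equiv1$ is replaced by the chord of $r(u)=1+\varepsilon'/u$, with $\varepsilon'>0$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barabanov} N.~E. Barabanov. Lyapunov indicator of discrete inclusions I--III. \emph{Autom. Remote Control} 49 (1988).

\bibitem{Birkhoff} G. Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem{CG} V. Calvez and P. Gabriel. Optimal growth for linear processes with affine control. arXiv:1203.5189.

\bibitem{CGG} V. Calvez, P. Gabriel and S. Gaubert. Non-linear eigenvalue problems arising from growth maximization of positive linear dynamical systems. \emph{Proc. 53rd IEEE Conference on Decision and Control} (2014). arXiv:1404.1868.

\bibitem{Chyba} M. Chyba, J.-M. Coron, P. Gabriel, A. Jacquemard, G. Patterson et al. Optimal geometric control applied to the protein misfolding cyclic amplification process. \emph{Acta Appl. Math.} 135 (2015), 145--173.

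\bibitem{CGP} J. Clairambault, S. Gaubert and B. Perthame. An inequality for the Perron and Floquet eigenvalues of monotone differential systems and age structured equations. arXiv:0704.3820.

\bibitem{CGS} J.-M. Coron, P. Gabriel and P. Shang. Optimization of an amplification protocol for misfolded proteins by using relaxed control. \emph{J. Math. Biol.} 70 (2015). arXiv:1309.2477.

\bibitem{FMC} L. Fainshil, M. Margaliot and P. Chigansky. On the stability of positive linear switched systems under arbitrary switching laws. \emph{IEEE Trans. Automat. Control} 54 (2009), 897--899.

\bibitem{Gabriel} P. Gabriel. Long-time asymptotics for nonlinear growth-fragmentation equations. arXiv:1102.2871.

\bibitem{GSM} L. Gurvits, R. Shorten and O. Mason. On the stability of switched positive linear systems. \emph{IEEE Trans. Automat. Control} 52 (2007), 1099--1103.

\bibitem{Masel} J. Masel, V.~A.~A. Jansen and M.~A. Nowak. Quantifying the kinetic parameters of prion replication. \emph{Biophys. Chem.} 77 (1999), 139--152.

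\bibitem{Saborio} G.~P. Saborio, B. Permanne and C. Soto. Sensitive detection of pathological prion protein by cyclic amplification of protein misfolding. \emph{Nature} 411 (2001), 810--813.

\bibitem{SS} M. Shaked and J.~G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.

\bibitem{Trelat} E. Tr\'elat. Linear turnpike theorem. arXiv:2010.13605.

\bibitem{TZ} E. Tr\'elat and E. Zuazua. The turnpike property in finite-dimensional nonlinear optimal control. \emph{J. Differential Equations} 258 (2015), 81--114.

\end{thebibliography}

\end{document}
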